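\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hC}{\mathbb C}
\newcommand{\hE}{\mathbb E}
\newcommand{\hF}{\mathbb F}
\newcommand{\hG}{\mathbb G}
\newcommand{\hH}{\mathbb H}
\newcommand{\hP}{\mathbb P}
\newcommand{\hQ}{\mathbb Q}
\newcommand{\hR}{\mathbb R}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\mathscr C}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
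\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\f}{\varphi}

\title{\bf Conditional McKean--Vlasov Stochastic Differential Equations with Lipschitz Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditional McKean--Vlasov SDE of Buckdahn, Li and Ma, whose coefficients depend on the conditional law of the state given an observation driven by that state. We prove weak existence and uniqueness in law with no structural assumption on the observation drift and no boundedness assumption, in any dimension, for path-dependent coefficients and correlated noise. Besides linear growth and the Lipschitz condition in the state and in its conditional law (for the metric $W_1$), we only need a parabolicity condition, which is automatic if the coefficient of the observation noise in the state equation is bounded. If the coefficients are also Lipschitz in the observation, the solution is strong and pathwise unique, and the innovation process generates the observation filtration. Without the parabolicity condition, both weak existence and uniqueness in law can fail for globally Lipschitz Markovian coefficients. Uniqueness also fails if $W_1$ is replaced by $W_p$, for any $p>1$.
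\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{conditional McKean--Vlasov SDE}
\begin{equation}\label{SDE}
\left\{\begin{array}{ll}
dX_t=b(t,X,Y,\mu)dt+\si_1(t,X,Y,\mu)dB^1_t+\si_2(t,X,Y,\mu)dB^2_t,\quad & X_0\sim\nu,\\[1mm]
dY_t=h(t,X,Y,\mu)dt+dB^2_t, & Y_0=0,\\[1mm]
\mu_t=\hP\{X_t\in\cdot\,|\,\cF^Y_t\}, & t\in[0,T].
\end{array}\right.
\end{equation}
Here $B=(B^1,B^2)$ is a Brownian motion in $\hR^{d_1}\times\hR^{d_2}$, the state $X$ takes values in $\hR^d$, and the coefficients at time $t$ may depend on the paths of $X$, $Y$ and $\mu$ up to $t$. An invertible constant matrix in front of $dB^2$ in the second equation can be removed by a linear change of $Y$.

For $h=0$, (\ref{SDE}) is a McKean--Vlasov SDE with common noise (see \cite{CD,HSS}), and for coefficients free of $\mu$ it is the usual model of nonlinear filtering. Equations with both features arise in partially observed control \cite{BLM17} and in Kyle--Back equilibria \cite{MSZ}. The general form is due to Buckdahn, Li and Ma \cite{BLM}. They proved weak existence and uniqueness in law for bounded coefficients that are Lipschitz in $(x,\mu)$, provided that
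\begin{equation}\label{struct}
h=\sum_{i=1}^N f_i(t,X_t)\,g_i(t,Y_{\cdot\wedge t}),\qquad f_i\in C^{1,2}_b,\quad g_i\ \hbox{bounded}.
\end{equation}
Their proof is written for scalar processes and $\si_2=0$. Condition (\ref{struct}) does not let $h$ depend on $\mu$ or on the past of $X$, and its removal was left open in \cite{BLM}. Feng and Ma \cite{FM} later connected (\ref{SDE}) with a nonlinear Zakai equation by superposition principles, and noted that the general well-posedness problem remained unresolved. Du, Li and Ye \cite{DLY} approximated (\ref{SDE}) by weighted particles when the coefficients are Markovian, bounded and Lipschitz. Their estimates do not use (\ref{struct}), but they refer to \cite{BLM} for the solution. Xiong, Xu and Yang \cite{XXY} treat the filtering equations for unbounded coefficients, with $\si_2=0$ and a given observation-adapted input in place of the feedback through $\mu$.

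The natural question is whether It\^o's theorem holds for (\ref{SDE}): do globally Lipschitz coefficients give a unique strong solution? There is a reason for doubt. The conditional law is computed with $Y$ held fixed, and in terms of $Y$ the state equation reads
\[
dX_t=(b-\si_2h)dt+\si_1dB^1_t+\si_2dY_t,
\]
where the product $\si_2h$ need not be Lipschitz. We show that this is a real obstruction, and that it disappears under the parabolicity condition
\begin{equation}\label{parab}
\si_2\si_2^\top\le C\,(\Id+\si_1\si_1^\top).
\end{equation}
This condition holds whenever $\si_2$ is bounded, and it allows $\si_1$ to degenerate. Our results are the following.
\begin{itemize}
\item[(a)] Let the coefficients be measurable, of linear growth and Lipschitz in $(x,\mu)$, with the metric $W_1$ for $\mu$. Let (\ref{parab}) hold and let $\nu$ have a first moment. Then (\ref{SDE}) has a weak solution, unique in law (Theorems \ref{exist} and \ref{unique}).
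\item[(b)] If the coefficients are also Lipschitz in $y$, the solution is strong and pathwise unique, and $Y$ generates the same filtration as its innovation process (Theorem \ref{strong} and Corollary \ref{innov}).
\item[(c)] Without (\ref{parab}), there are globally Lipschitz Markovian equations with no weak solution, and others with two solutions of different laws (Theorem \ref{counter}). Moreover, (a) is false with $W_p$ in place of $W_1$, for every $p>1$ (Proposition \ref{Wp}).
\end{itemize}

As in \cite{BLM}, we seek $\mu$ as a fixed point of the Kallianpur--Striebel formula under a reference measure. The contraction argument of \cite{BLM} needs a pathwise bound on conditional moments of the likelihood, uniform over all inputs, and this is what forces (\ref{struct}). We use a delayed scheme and compare only two inputs at a time, so that bounds in probability suffice. This kind of localization goes back to the work of Kurtz and Xiong \cite{KX} on weighted particle systems with bounded coefficients. Two more ingredients handle unbounded coefficients. We compare likelihoods in a weighted Hellinger distance, so that only their first power has to be integrable. We also absorb the unbounded part of $\si_2(h-h')$ in a Girsanov shift of the unobserved noise, chosen anew for each pair of inputs. Changes of measure of this type are familiar in the common noise case; see \cite{HSS,Huang}.

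Section 2 contains the assumptions and two standard tools. Section 3 defines the solution mapping, and Section 4 proves the estimates for it. Existence, uniqueness in law and strong solutions are treated in Sections 5, 6 and 7. The counterexamples are in Section 8.

\section{Preliminaries}

Let $\hC^n=C([0,T];\hR^n)$, with the supremum norm, and let $x^*_t=\sup_{s\le t}|x_s|$. For a separable Banach space $\mathscr X$, let $\sP_1(\mathscr X)$ be the set of laws $\mu$ on $\mathscr X$ with $|\mu|:=\int\|x\|\mu(dx)<\infty$. It is a Polish space under the Wasserstein metric
\[
W_1(\mu,\mu')=\sup\{|\mu(f)-\mu'(f)|:\ f\hbox{ is 1-Lipschitz},\ f(0)=0\}.
\]
We put $\sP_1=\sP_1(\hR^d)$ and $\sC=C([0,T];\sP_1)$. For $\mu,\mu'\in\sC$ we write $\mu^*_t=\sup_{s\le t}|\mu_s|$ and $W^*_t(\mu,\mu')=\sup_{s\le t}W_1(\mu_s,\mu'_s)$. For a Brownian motion $\beta$, we write $\cE(\theta\cdot\beta)_t=\exp\{\int_0^t\theta_s\cdot d\beta_s-\frac12\int_0^t|\theta_s|^2ds\}$. The completed natural filtration of $Y$ is $\hF^Y=\{\cF^Y_t\}$. Constants may always depend on $T$ and the dimensions.

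We set $\si=(\si_1,\si_2)$ and $\f=(b,\si,h)$.

\begin{assum}\label{A1}
We have $\nu\in\sP_1$. The function $\f$ is Borel on $[0,T]\times\hC^d\times\hC^{d_2}\times\sC$, and $\f(t,x,y,\mu)$ depends only on the paths up to time $t$. There are constants $K$ and $K_R$, $R>0$, such that
\begin{itemize}
\item[\rm(i)] $|\f(t,x,y,\mu)-\f(t,x',y,\mu')|\le K[(x-x')^*_t+W^*_t(\mu,\mu')]$;
\item[\rm(ii)] $|\f(t,x,y,\mu)|\le K(1+x^*_t+y^*_t+\mu^*_t)$;
\item[\rm(iii)] $\si_2\si_2^\top\le K_R^2(\Id+\si_1\si_1^\top)$ at every $(t,x,y,\mu)$ with $y^*_t\vee\mu^*_t\le R$.
\end{itemize}
\end{assum}

The next assumption is used only in Section 7.

\begin{assum}\label{A2}
$|\f(t,x,y,\mu)-\f(t,x,y',\mu)|\le K(y-y')^*_t$.
\end{assum}

\begin{defn}
A weak solution of (\ref{SDE}) consists of a filtered probability space $(\Omega,\cF,\hF,\hP)$ satisfying the usual conditions, an $\hF$-Brownian motion $B$, and continuous $\hF$-adapted processes $X,Y$, such that $\mu_t=\hP\{X_t\in\cdot\,|\cF^Y_t\}$ has a version with paths in $\sC$ and (\ref{SDE}) holds. It is strong if $(X,Y)$ is adapted to the completed filtration generated by $X_0$ and $B$.
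\end{defn}

The continuity of $\mu$ is needed for the coefficients to be defined. No further integrability is required of a solution.

Our first tool is a stochastic Gronwall lemma in the spirit of Scheutzow \cite{Sch13}, based on Lenglart's inequality \cite{Len}.

\begin{lem}\label{gronwall}
Let $Z\ge0$ be continuous and adapted, with $Z_0$ bounded. Let $\rho\le T$ be a stopping time and $a,C\ge0$. Suppose that, for all stopping times $\tau\le\rho$,
\[
\hE Z_\tau\le a+C\,\hE\Big(\int_0^\tau (Z^*_s)^2ds\Big)^{1/2}.
\]
Then $\hE(Z^*_\rho)^{1/2}\le C'\sqrt a$, where $C'$ depends only on $C$ and $T$. In particular, this holds if $\hE Z_\tau\le a+C\hE\int_0^\tau Z^*_sds$ for all $\tau\le\rho$.
\end{lem}

\begin{proof}
By stopping, we may assume that $Z^*_\rho$ is bounded. Put $V_t=(Z^*_{t\wedge\rho})^{1/2}$ and $A_t=a+C(\int_0^tV_s^4ds)^{1/2}$. Stopping when $Z$ or $A$ reaches $r>0$ gives
\[
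\hP\{V_t^2\ge r\}\le \hP\{A_t\ge r\}+r^{-1}\hE[A_t\wedge r].
\]
Integration against $d\sqrt r$, followed by Young's inequality, yields
\[
\hE V_t\le 3\hE\sqrt{A_t}\le3\sqrt a+3\sqrt C\,\hE\Big[V_t^{3/4}\Big(\int_0^tV_sds\Big)^{1/4}\Big]\le 3\sqrt a+\frac12\hE V_t+C''\int_0^t\hE V_sds.
\]
Now apply Gronwall's lemma. The last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

The second tool is a form of the criterion of Bene\v s \cite{Benes}.

\begin{lem}\label{benes}
Let $\beta$ be a Brownian motion, $\theta$ a progressive process with $\int_0^T|\theta_t|^2dt<\infty$, and $X$ a continuous adapted process with
\[
dX_t=a_tdt+\Sigma_t(d\beta_t-\theta_tdt),\qquad |a_t|+|\Sigma_t|\le C(1+X^*_t).
\]
Suppose that for some stopping time $\zeta\le T$, possibly zero, $\cE(\theta\cdot\beta)_{\cdot\wedge\zeta}$ is a martingale and $|\theta_t|\le C(1+X^*_t)$ for $t>\zeta$. Then $\cE(\theta\cdot\beta)$ is a martingale.
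\end{lem}

\begin{proof}
Let $\tau_n=\zeta\vee(\inf\{t:|X_t|\ge n\}\wedge T)$. As $\theta$ is bounded on $(\zeta,\tau_n]$, the density $\cE(\theta\cdot\beta)_{\tau_n}$ defines a probability $\hP_n$, equal to $\hP$ on $\cF_0$. Girsanov's theorem and the usual moment estimate give $\hE^{\hP_n}[(X^*_{\tau_n})^2|\cF_0]\le C'(1+|X_0|)^2$, uniformly in $n$. Hence $\hE\,\cE(\theta\cdot\beta)_T\ge\hP_n\{\tau_n=T\}\to1$.
\end{proof}

\section{The Solution Scheme}

We first freeze the arguments $(Y,\mu)$ and regard them as randomness in the coefficients.

An \emph{observation space} is a filtered probability space $(\Omega^0,\cG,\hG,\hQ^0)$ satisfying the usual conditions, together with a $d_2$-dimensional $\hG$-Brownian motion $Y$. It is \emph{canonical} if it is the Wiener space with $\hG=\hF^Y$. Larger filtrations will be needed in Section 7. Let $(\xi,\beta^1)$ be the coordinates on $\hR^d\times\hC^{d_1}$, and let $\tP$ be the product of $\nu$ and the Wiener measure. We work under $\hQ=\hQ^0\otimes\tP$, with the usual augmentation $\hH=\{\cH_t\}$ of the product filtration, and put
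\[
\beta=(\beta^1,Y),\qquad w=1+|\xi|.
\]
Integration in $(\xi,\beta^1)$ alone is denoted by $\tE$. On $\cH_t$-measurable variables it agrees with $\hE^\hQ[\,\cdot\,|\cG_t]$.

A \emph{model with constant $M$} is a function $c=(b,\si,h)$ of $(t,\omega^0,x)\in[0,T]\times\Omega^0\times\hC^d$ that is $\hG$-progressive for each $x$ and satisfies
\[
|c(t,x)-c(t,x')|\le M(x-x')^*_t,\qquad |c(t,0)|\le M,\qquad \si_2\si_2^\top\le M^2(\Id+\si_1\si_1^\top).
\]

\begin{defn}
A realization of $c$ is a pair $(X,\theta)$, with $X$ continuous and $\hH$-adapted and $\theta_t=(\theta^1_t,h(t,X))$ progressive and a.s.\ square integrable in time, such that
\begin{equation}\label{real}
dX_t=b(t,X)dt+\si(t,X)(d\beta_t-\theta_tdt),\qquad X_0=\xi,
\end{equation}
and $L=\cE(\theta\cdot\beta)$ is a $\hQ$-martingale.
\end{defn}

Under $\hP=L_T\hQ$, the process $B=\beta-\int_0^\cdot\theta_tdt$ is a Brownian motion, and $dX=b\,dt+\si dB$, $dY=h\,dt+dB^2$. In particular,
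\begin{equation}\label{mom}
\hE^\hP[(X^*_T)^p|\cH_0]\le C_{p,M}\,w^p,\qquad p\ge1.
\end{equation}

The classical reference measure corresponds to $\theta^1=0$. We need the freedom to choose $\theta^1$ differently. With $\Gamma=\Id+\si_1\si_1^\top$, define
\begin{equation}\label{gamma}
\gamma=\begin{pmatrix}-\si_1^\top\Gamma^{-1}\si_2\\ \Id\end{pmatrix},\qquad\hbox{so that}\qquad \si\gamma=\Gamma^{-1}\si_2.
\end{equation}
The matrices $\si_1^\top\Gamma^{-1/2}$ and $\Gamma^{-1/2}$ have operator norm at most $1$, and $\Gamma^{-1/2}\si_2$ has operator norm at most $M$. Thus \emph{both $\gamma$ and $\si\gamma$ are bounded}; this is our only use of the parabolicity condition. Both are also locally Lipschitz in $x$. For $\theta=(\gamma h)(t,X)$, equation (\ref{real}) becomes
\begin{equation}\label{canon}
dX_t=(b-\si\gamma h)(t,X)dt+\si(t,X)d\beta_t,\qquad X_0=\xi.
\end{equation}
Its coefficients are locally Lipschitz and of linear growth, so it has a unique strong solution. By Lemma \ref{benes} this is a realization, which we call \emph{standard}. If two models agree up to a stopping time, so do their standard realizations.

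For any realization, define random measures $\lambda_t,\pi_t$ on $\hC^d$ and processes $A,S$ by
\[
\lambda_t(f)=\tE[L_tf(X_{\cdot\wedge t})],\qquad \pi_t=\frac{\lambda_t}{\lambda_t(1)},\qquad A_t=w+\frac{(X^*_t)^2}{w},\qquad S_t=L_tA_t.
\]
By Bayes' formula, $\pi_t$ is the conditional law of $X_{\cdot\wedge t}$ given $\cG_t$ under $\hP$. Call $f:\hC^d\to\hR$ a \emph{test function} if it is 1-Lipschitz and $|f(0)|\le1$, and let $\|\lambda\|$ be the supremum of $|\lambda(f)|$ over test functions. If $N\ge1$ and the positive measures $\lambda,\lambda'$ have masses at least $1/N$ and first moments at most $N$, then
\begin{equation}\label{normal}
W_1\Big(\frac{\lambda}{\lambda(1)},\frac{\lambda'}{\lambda'(1)}\Big)\le\frac{\|\lambda-\lambda'\|}{\lambda(1)}+\frac{N|\lambda(1)-\lambda'(1)|}{\lambda(1)\lambda'(1)}\le2N^3\|\lambda-\lambda'\|.
\end{equation}

\begin{lem}\label{filter}
Almost surely, $t\mapsto\pi_t$ is continuous in $\sP_1(\hC^d)$, and $\tE L_t$, $\tE S_t$ are finite, positive and continuous in $t$. These three processes depend only on the model and not on its realization.
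\end{lem}

\begin{proof}
As $A$ is increasing, $S$ is a continuous $\hQ$-submartingale, and $\hE^\hQ S_T=\hE^\hP A_T\le C\tE w$ by (\ref{mom}). For $a\ge0$ put $U_a=\sup_t\tE(S_t-a)^+$. The $\hG$-submartingale $\tE(S_t-a)^+$ is lower semicontinuous in $t$ by Fatou's lemma, so the supremum may be taken over rational $t$. Doob's inequality gives
\begin{equation}\label{doob}
\hQ\{U_a>r\}\le r^{-1}\hE^\hQ(S_T-a)^+,\qquad r>0.
\end{equation}
Thus $U_0<\infty$, and $U_a\downarrow0$ as $a\to\infty$, almost surely. So $\tE S_t$ is the uniform limit of the continuous functions $\tE[S_t\wedge a]$.

Let $f$ be a test function and $|t-s|\le\e$. Then $|L_tf(X_{\cdot\wedge t})-L_sf(X_{\cdot\wedge s})|$ is bounded both by $2S_t+2S_s$ and by
\[
O_\e=\sup_{|t'-s'|\le\e}\big\{(1+X^*_T)|L_{t'}-L_{s'}|+L^*_T|X_{t'}-X_{s'}|\big\}.
\]
Consequently,
\begin{equation}\label{modulus}
\sup_{|t-s|\le\e}\|\lambda_t-\lambda_s\|\le\tE[O_\e\wedge4a]+4U_a.
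\end{equation}
Let $\e\to0$ and then $a\to\infty$. Together with (\ref{normal}) and $L>0$, this proves the first assertion.

For the second, let $\tau_n=\inf\{t:|X_t|\ge n\}\wedge T$. Since $h$ is bounded before $\tau_n$,
\[
\hE^\hQ\cE(\theta^1\cdot\beta^1)_{\tau_n}=\hE^\hP\cE(-h\cdot B^2)_{\tau_n}=1.
\]
Put $\hat\hQ=\cE(\theta^1\cdot\beta^1)_{\tau_n}\hQ$ and $\hat\beta^1=\beta^1-\int_0^{\cdot\wedge\tau_n}\theta^1_tdt$. The process $\beta^1$ is a $\hQ$-Brownian motion also for the filtration $\{\cG\vee\cH_t\}$. Girsanov's theorem in that filtration shows that $(\omega^0,\xi,\hat\beta^1)$ has law $\hQ$ under $\hat\hQ$. Up to $\tau_n$,
\[
dX_t=(b-\si_2h)(t,X)dt+\si_1(t,X)d\hat\beta^1_t+\si_2(t,X)dY_t,
\]
where $(\hat\beta^1,Y)$ is an $(\hH,\hat\hQ)$-Brownian motion and the coefficients are locally Lipschitz. So $X_{\cdot\wedge\tau_n}$ and $\cE(h\cdot Y)_{\cdot\wedge\tau_n}$ are functions of $(\omega^0,\xi,\hat\beta^1)$ determined by $c$. For bounded $\cG_t$-measurable $G$ and bounded Borel $f$, it follows that
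\[
\hE^\hQ\big[GL_tf(X_{\cdot\wedge t})\one_{\{X^*_t<n\}}\big]=\hE^{\hat\hQ}\big[G\,\cE(h\cdot Y)_tf(X_{\cdot\wedge t})\one_{\{X^*_t<n\}}\big]
\]
depends only on $c$. Letting $n\to\infty$, we see that $c$ determines $\lambda_t$ a.s.\ for each $t$. As $w=1+|X_0|$, all three processes are functions of $\lambda_t$, and we conclude by continuity.
\end{proof}

We may therefore write $\pi=\pi^c$ and call it the \emph{filter} of $c$. For $N>2\tE w$, which exceeds $\tE S_0$, define the $\hG$-stopping time
\[
\tau^c_N=\inf\{t:\ \tE S_t\ge N\ \hbox{ or }\ \tE L_t\le1/N\}\wedge T.
\]

We now return to (\ref{SDE}), under Assumption \ref{A1}. Fix $R>|\nu|$. Let $p_R$ be the projection of $\hR^{d_2}$ on the ball of radius $R$. For $\mu\in\sP_1$, let $q_R\mu$ be the image of $\mu$ under $x\mapsto(1\wedge R/|\mu|)x$. Then $|q_R\mu|\le R$, and $q_R$ is 2-Lipschitz for $W_1$, since the radial retraction of $L^1$ on a ball is 2-Lipschitz. Applying these maps at each time, put
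\[
\f^R(t,x,y,\mu)=\f(t,x,p_Ry,q_R\mu).
\]
An \emph{input} is a continuous $\hG$-adapted $\sP_1$-valued process $\mu$. For every input,
\[
c_R(\mu):=\f^R(\cdot,\cdot,Y,\mu)
\]
is a model, with a constant that depends on $R$ but not on $\mu$. The \emph{solution mapping} $\sT_R$ is defined by letting $\sT_R(\mu)_t$ be the image of $\pi^{c_R(\mu)}_t$ under the 1-Lipschitz map $x\mapsto x_T$. Thus $\sT_R(\mu)_t$ is the conditional law of $X_t$ given $\cG_t$, and $\sT_R(\mu)$ is again an input. On the canonical space, a fixed point of $\sT_R$ gives a weak solution of (\ref{SDE}) with coefficients $\f^R$.

\section{The Main Estimates}

We start with two bounds in probability that are uniform in the model.

\begin{lem}\label{unif}
Fix $M$ and $r>0$. With suprema over all models with constant $M$,
\[
\lim_{N\to\infty}\sup_c\hQ\{\tau^c_N<T\}=0,\qquad
\lim_{\e\to0}\sup_c\hQ\Big\{\sup_{|t-s|\le\e}W_1(\pi^c_t,\pi^c_s)>r\Big\}=0.
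\]
\end{lem}

\begin{proof}
Use the standard realizations, for which $|\theta_t|\le C(1+X^*_t)$. By (\ref{canon}), on each set $\{w\le j\}$ the pair $(X,\log L)$ satisfies Kolmogorov's moment condition under $\hQ$, uniformly in $c$. So the $\hQ$-laws of $(X,\log L)$ form a tight family on $\hC^{d+1}$. The first limit follows from (\ref{doob}) with $a=0$ and from
\[
\hQ\Big\{\inf_t\tE L_t<\tfrac12e^{-k}\Big\}\le\hQ\Big\{\tP\{(\log L)^*_T>k\}>\tfrac12\Big\}\le2\hQ\{(\log L)^*_T>k\}.
\]
Next, (\ref{mom}) gives, for every $j$,
\[
\hE^\hQ(S_T-a)^+\le\hE^\hP[A_T\one_{\{L_TA_T>a\}}]\le C\tE[w\one_{\{w>j\}}]+Cj\,\hP\{L_TA_T>a\}^{1/2}.
\]
The last probability tends to $0$ as $a\to\infty$, uniformly in $c$, because $\hE^\hP[A_T+|\log L_T|\,|\cH_0]\le Cw^2$. By (\ref{doob}), $U_a\to0$ in probability, uniformly in $c$. For fixed $a$, tightness gives $\sup_c\hE^\hQ[O_\e\wedge4a]\to0$ as $\e\to0$. The second limit now follows from (\ref{modulus}), from (\ref{normal}) on $\{\tau^c_N=T\}$, and from the first limit.
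\end{proof}

The next proposition is the central estimate of the paper.

\begin{prop}\label{main}
Let $c,c'$ be models with constant $M$. Let $\delta$ be a bounded $\hG$-progressive process with $|c(t,x)-c'(t,x)|\le\delta_t$ for all $t,x$. Then, for every $\hG$-stopping time $\tau\le\tau^c_N\wedge\tau^{c'}_N$,
\[
\hE^\hQ\big[W_1(\pi^c_\tau,\pi^{c'}_\tau)^2\big]\le C_N\,\hE^\hQ\int_0^\tau\delta_s^2ds,
\]
where $C_N$ depends only on $N$ and $M$.
\end{prop}

\begin{proof}
\emph{Step 1: the coupling.} Let $(X,\theta)$ be the standard realization of $c$, with its $L$, $\hP$ and $B$. Primes refer to $c'$. Let $X'$ start from $\xi$ and solve the locally Lipschitz equation
\[
dX'_t=b'(t,X')dt+\si'(t,X')(dB_t-\eta_tdt),\qquad \eta_t=\gamma'(t,X')\big(h'(t,X')-h(t,X)\big),
\]
until $\zeta=\inf\{t:|X_t-X'_t|\ge1\}$, where $\inf\emptyset=\infty$. After $\zeta$, continue $X'$ by equation (\ref{canon}) for $c'$. Put $\theta'=\theta+\eta$ up to $\zeta$, and $\theta'=(\gamma'h')(t,X')$ afterwards. By (\ref{gamma}), the second component of $\theta'$ is always $h'(t,X')$, and $(X',\theta')$ satisfies (\ref{real}) for $c'$.

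Let $\Delta=(X-X')^*$. Since $\gamma'$ and $\si'\gamma'$ are bounded, for $t\le\zeta$ we have
\begin{equation}\label{eta}
|\eta_t|+|\si'(t,X')\eta_t|+|c(t,X)-c'(t,X')|\le C(\Delta_t+\delta_t).
\end{equation}
Up to $\zeta$, the process $L'=\cE(\theta'\cdot\beta)$ equals $L\,\cE(\eta\cdot B)$, and $\eta$ is bounded. So $L'_{\cdot\wedge\zeta}$ is a $\hQ$-martingale, and by Lemma \ref{benes} so is $L'$. Hence $(X',\theta')$ is a realization of $c'$. By Lemma \ref{filter}, we may use it to compute $\pi^{c'}$ and $\tau^{c'}_N$.

\emph{Step 2: states and likelihoods.} Put
\[
J=\hE^\hP\Big[w\int_0^\tau\delta_s^2ds\Big]=\hE^\hQ\int_0^\tau\tE[wL_s]\delta_s^2ds\le N\,\hE^\hQ\int_0^\tau\delta_s^2ds.
\]
The weight $w$ is integrable and $\cH_0$-measurable, so $B$ is also a Brownian motion under the normalized measure $w\hP/\tE w$. By (\ref{eta}), Doob's inequality and Gronwall's lemma,
\begin{equation}\label{state}
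\hE^\hQ[wL_{\tau\wedge\zeta}\Delta_{\tau\wedge\zeta}^2]=\hE^\hP[w\Delta^2_{\tau\wedge\zeta}]\le CJ.
\end{equation}
Let $D=(\sqrt L-\sqrt{L'})^2$. From $\log z\ge2(1-z^{-1/2})$ we get $D\le L\log(L/L')-L+L'$. Both $wL$ and $wL'$ are $\hQ$-martingales starting from $w$. Therefore, by (\ref{eta}) and (\ref{state}),
\begin{equation}\label{hell}
\hE^\hQ[wD_{\tau\wedge\zeta}]\le\hE^\hP\Big[w\log\frac{L_{\tau\wedge\zeta}}{L'_{\tau\wedge\zeta}}\Big]=\frac12\hE^\hP\Big[w\int_0^{\tau\wedge\zeta}|\eta_s|^2ds\Big]\le CJ.
\end{equation}

\emph{Step 3: the filters.} Define
\[
\Xi=\one_{\{\tau<\zeta\}}(L_\tau\Delta_\tau^2+D_\tau)+\one_{\{\zeta\le\tau\}}(L_\tau+L'_\tau).
\]
In $\hE^\hQ[w\Xi]$, optional sampling lets us replace $L_\tau+L'_\tau$ by $L_\zeta+L'_\zeta$. As $\Delta_\zeta=1$, the latter is at most $3L_\zeta\Delta_\zeta^2+2D_\zeta$. So (\ref{state}) and (\ref{hell}) give $\hE^\hQ[w\Xi]\le CJ$.

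Let $f$ be a test function, and evaluate all processes at $\tau$. On $\{\tau<\zeta\}$ we have $X'^*\le1+X^*$, whence
\[
|Lf(X_{\cdot\wedge\tau})-L'f(X'_{\cdot\wedge\tau})|\le L\Delta+\sqrt D\,\big[\sqrt L(2+X^*)+\sqrt{L'}(1+X'^*)\big].
\]
On $\{\zeta\le\tau\}$, the left side is at most $L(1+X^*)+L'(1+X'^*)$. Since $L(2+X^*)^2\le8wS$, and likewise with primes, in both cases it is at most $C\sqrt{S+S'}\sqrt{w\Xi}$. The Cauchy--Schwarz inequality for $\tE$ gives
\[
\|\lambda_\tau-\lambda'_\tau\|^2\le C\,\tE[S_\tau+S'_\tau]\,\tE[w\Xi]\le 2CN\,\tE[w\Xi].
\]
Take expectations and use (\ref{normal}).
\end{proof}

\section{Existence of a Weak Solution}

In this section the observation space is canonical.

\begin{thm}\label{fixed}
Under Assumption \ref{A1}, $\sT_R$ has a fixed point $\mu^R$. If $\mu$ is an input and $\rho\le T$ is a stopping time with $\mu=\sT_R(\mu)$ on $[0,\rho]$, then $\mu=\mu^R$ on $[0,\rho]$.
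\end{thm}

\begin{proof}
Let $\mu,\mu'$ be inputs, $c=c_R(\mu)$ and $c'=c_R(\mu')$. Proposition \ref{main} applies with
\begin{equation}\label{delta}
\delta_t=2K\big(R\wedge W^*_t(\mu,\mu')\big).
\end{equation}
Suppose that $\rho\le\tau^c_N\wedge\tau^{c'}_N$, and that the errors $W_1(\mu_t,\sT_R(\mu)_t)$ and $W_1(\mu'_t,\sT_R(\mu')_t)$ are at most $\e$ on $[0,\rho]$. Then $Z_t=W_1(\mu_t,\mu'_t)^2$ satisfies $Z_0\le4\e^2$ and
\[
\hE^\hQ Z_\tau\le8\e^2+C_N\hE^\hQ\int_0^\tau Z^*_sds,\qquad\tau\le\rho.
\]
Lemma \ref{gronwall} gives
\begin{equation}\label{approx}
\hE^\hQ W^*_\rho(\mu,\mu')\le C'_N\e.
\end{equation}

The mapping $\sT_R$ is nonanticipating. So for each $n$ we can construct, on successive intervals of length $1/n$, an input $\mu^{(n)}$ with
\[
\mu^{(n)}_t=\sT_R(\mu^{(n)})_{(t-1/n)^+},\qquad t\in[0,T].
\]
Its error vanishes at $t=0$. By Lemma \ref{unif}, its maximal error $e_n=W^*_T(\mu^{(n)},\sT_R(\mu^{(n)}))$ tends to $0$ in probability. Apply (\ref{approx}) to $\mu^{(n)}$ and $\mu^{(j)}$, with $\rho$ the minimum of the two times $\tau_N$ and the first time that either error reaches $\e$. For $r>0$ we get
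\[
\hQ\{W^*_T(\mu^{(n)},\mu^{(j)})>r\}\le\frac{C'_N\e}{r}+2\sup_c\hQ\{\tau^c_N<T\}+\hQ\{e_n\vee e_j\ge\e\}.
\]
Let $n,j\to\infty$, then $\e\to0$, then $N\to\infty$. This shows that $\mu^{(n)}$ is Cauchy in probability in $\sC$. Its limit $\mu^R$ is an input.

Fix $t$. Proposition \ref{main}, (\ref{delta}), bounded convergence and Lemma \ref{unif} show that $\sT_R(\mu^{(n)})_t\to\sT_R(\mu^R)_t$ in probability. Since $e_n\to0$, $\mu^R$ is a fixed point. The last assertion follows from (\ref{approx}) with $\mu'=\mu^R$ and $\e=0$, at the times $\rho\wedge\tau^c_N\wedge\tau^{c'}_N$, on letting $N\to\infty$.
\end{proof}

We write $\mu^R=\Phi^R(Y)$ and $\pi^{c_R(\mu^R)}=\Pi^R(Y)$, where $\Phi^R$ and $\Pi^R$ are Borel maps from $\hC^{d_2}$ to spaces of continuous paths. The standard realization of $c_R(\mu^R)$ is a function of $(\xi,\beta^1,Y)$. Hence, on every observation space, $\Pi^R(Y)$ is the filter of the model $\f^R(\cdot,\cdot,Y,\Phi^R(Y))$.

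\begin{thm}\label{exist}
Under Assumption \ref{A1}, equation (\ref{SDE}) has a weak solution.
\end{thm}

\begin{proof}
Let $X^R$, $L^R$, $\hP^R$ and $B^R$ come from the standard realization of $c_R(\mu^R)$. They form a weak solution for the coefficients $\f^R$. Put
\[
\rho_R=\inf\{t:|Y_t|+|\mu^R_t|\ge R\}\wedge T,\qquad\Omega_R=\{\rho_R=T\}.
\]
For $R'>R$, the models $c_{R'}(\mu^R)$ and $c_R(\mu^R)$ agree on $[0,\rho_R]$, so $\mu^R=\sT_{R'}(\mu^R)$ there. By Theorem \ref{fixed},
\begin{equation}\label{consist}
(\mu^{R'},X^{R'},L^{R'},B^{R'})=(\mu^R,X^R,L^R,B^R)\quad\hbox{on }[0,\rho_R].
\end{equation}

We claim that $\hP^R(\Omega_R)\to1$. Put $V_t=(X^R)^*_t+Y^*_t$ and $Z_t=|Y_t|+|\mu^R_t|$, and write $\hE$ for $\hE^{\hP^R}$. Note that $\hE V_T<\infty$ by (\ref{mom}). The function $\f^R$ satisfies Assumption \ref{A1}(ii) with the same $K$. So, for every $\hF^Y$-stopping time $\tau\le\rho_R$, the Burkholder--Davis--Gundy inequality gives
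\[
\hE V_{t\wedge\tau}\le C+C\hE\Big(\int_0^{t\wedge\tau}V_s^2ds\Big)^{1/2}+C\hE\Big(\int_0^{\tau}(Z^*_s)^2ds\Big)^{1/2},
\]
with $C$ independent of $R$. The middle term is at most $\frac12\hE V_{t\wedge\tau}+\frac{C^2}2\int_0^t\hE V_{s\wedge\tau}ds$. Also $\hE|\mu^R_\tau|=\hE^\hQ[L^R_\tau|X^R_\tau|]=\hE|X^R_\tau|$. Gronwall's lemma therefore yields
\[
\hE Z_\tau\le\hE V_\tau\le C'+C'\hE\Big(\int_0^\tau(Z^*_s)^2ds\Big)^{1/2}.
\]
By Lemma \ref{gronwall} in the filtration $\hF^Y$, $\hE(Z^*_{\rho_R})^{1/2}$ is bounded in $R$. Thus $\hP^R(\Omega_R^c)=O(R^{-1/2})$, which proves the claim.

Let $R\to\infty$ along the integers. By (\ref{consist}), the sets $\Omega_R$ increase, and $\hP^{R'}=\hP^R$ on $\cH_{\rho_R}$ for $R'>R$. So $\hP^R$ converges in total variation to a probability $\hP\ll\hQ$, which equals $\hP^R$ on $\cH_{\rho_R}$ and is carried by $\bigcup_R\Omega_R$. Define $(X,B,\mu)=(X^R,B^R,\mu^R)$ on $\Omega_R$, and complete the filtrations under $\hP$. As almost sure limits, $X$ and $B$ are $\hH$-adapted and $\mu$ is $\hF^Y$-adapted. The Brownian property of $B^R$ and the identity $\mu^R_t=\hP^R\{X^R_t\in\cdot\,|\cF^Y_t\}$ are expressed by expectations of bounded variables, so they pass to the limit. The two equations hold on each $[0,\rho_R]$, where $\f^R=\f$, and hence on $[0,T]$, $\hP$-a.s.
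\end{proof}

\section{Uniqueness in Law}

Since the coefficients are unbounded, we pass to a reference measure only up to a stopping time. A similar stopping argument appears in \cite[Section 2]{XXY}.

\begin{thm}\label{unique}
Under Assumption \ref{A1}, the law of $(B,X,Y,\mu)$ is the same for all weak solutions of (\ref{SDE}).
\end{thm}

\begin{proof}
Take any weak solution, fix $R>|\nu|$, and let $\rho=\inf\{t:|Y_t|+|\mu_t|\ge R\}\wedge T$. With $\gamma$ as in (\ref{gamma}), put
\[
\theta_t=(\gamma h)(t,X,Y,\mu)\one_{\{t\le\rho\}},\qquad\beta=(\beta^1,\bar Y)=B+\int_0^\cdot\theta_tdt.
\]
On $[0,\rho]$ we have $\bar Y=Y$ and $dX=(b-\si\gamma h)dt+\si(dB+\theta dt)$. By Lemma \ref{benes}, applied to $X_{\cdot\wedge\rho}$, the measure $\hQ=\cE(-\theta\cdot B)_T\hP$ is a probability equivalent to $\hP$. Under $\hQ$, the triple $(\bar Y,X_0,\beta^1)$ has the law of the coordinates $(Y,\xi,\beta^1)$ in Section 5.

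We check that $\rho$ and $\bar\mu=\mu_{\cdot\wedge\rho}$ are determined by $\bar Y$. For rational $q$, choose a Borel map $\Psi_q$ with $\mu_q=\Psi_q(Y_{\cdot\wedge q})$ a.s. Define
\[
r(y)=\inf\Big\{t:\sup_{q\le t,\ q\ {\rm rational}}\big(|y_q|+|\Psi_q(y_{\cdot\wedge q})|\big)\ge R\Big\}\wedge T.
\]
By continuity, the supremum for $y=Y$ is less than $R$ for $t<\rho$, and it equals $R$ at $t=\rho$ if $\rho<T$. As $\bar Y=Y$ on $[0,\rho]$, we get $\rho=r(\bar Y)$ a.s. So $\rho$ is a stopping time of the augmented Brownian filtration $\hF^{\bar Y}$. Moreover, $\bar\mu$ is adapted to it, since $\bar\mu_t=\lim_{q\uparrow t\wedge\rho}\Psi_q(\bar Y_{\cdot\wedge q})$ for $t>0$.

We may thus regard $\bar\mu$ as an input on the canonical space. Let $\bar X,\bar L$ come from the standard realization of $c_R(\bar\mu)$, evaluated at $(\bar Y,X_0,\beta^1)$. Pathwise uniqueness for (\ref{canon}) gives $X=\bar X$ on $[0,\rho]$, and then $d\hP/d\hQ=\bar L_\rho$. For bounded Borel $f$ and $g$, the variable
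\[
G=g(\bar Y_{\cdot\wedge t})\one_{\{t<\rho\}}=g(Y_{\cdot\wedge t})\one_{\{t<\rho\}}
\]
is $\cF^Y_t$-measurable. Hence
\[
\hE^\hQ[G\bar L_tf(\bar X_t)]=\hE^\hP[Gf(X_t)]=\hE^\hP[G\mu_t(f)]=\hE^\hQ[G\bar L_t\bar\mu_t(f)].
\]
This says that $\bar\mu_t=\sT_R(\bar\mu)_t$ on $\{t<\rho\}$, and by continuity on $[0,\rho]$.

By Theorem \ref{fixed}, $\mu=\Phi^R(\bar Y)$ on $[0,\rho]$. Therefore, as functions of $(\bar Y,X_0,\beta^1)$, we have $\rho=\rho_R$ and $(X,\bar L,B)=(X^R,L^R,B^R)$ on $[0,\rho]$. For bounded Borel $F$ it follows that
\[
\hE^\hP\big[F(B,X,Y,\mu)\one_{\{\rho=T\}}\big]=\hE^{\hP^R}\big[F(B^R,X^R,Y,\mu^R)\one_{\Omega_R}\big].
\]
The right side does not depend on the solution, and $\hP\{\rho=T\}\to1$ as $R\to\infty$.
\end{proof}

\begin{rem}\label{local}
Every weak solution now inherits the following properties from the one in Theorem \ref{exist}. The law of $Y$ is absolutely continuous with respect to Wiener measure. The conditional law $\pi_t$ of $X_{\cdot\wedge t}$ given $\cF^Y_t$ has a continuous version, and $(\mu,\pi)=(\Phi^R(Y),\Pi^R(Y))$ until $|Y|+|\mu|$ reaches $R$.

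Also, if $\bar Y$ has an absolutely continuous law and agrees with $Y$ up to a random time, then $(\Phi^R,\Pi^R)(\bar Y)=(\Phi^R,\Pi^R)(Y)$ up to that time. Indeed, both sides are continuous, and at each rational time $q$ these maps are Wiener-a.e.\ functions of $y_{\cdot\wedge q}$.
\end{rem}

\section{Strong Solutions}

Assumption \ref{A1} alone cannot give a strong solution, since it admits Tsirelson's drift $h(t,y)$ \cite{Tsi}. Under Assumption \ref{A2}, we can control how the filter responds to a change in the drift of the observation, because such a change is equivalent to a change of $h$.

\begin{prop}\label{shift}
Let Assumptions \ref{A1} and \ref{A2} hold. On any observation space, let $u$ be bounded and $\hG$-progressive, and put
\[
Y'=Y+\int_0^\cdot u_tdt,\qquad Z_t=W_1\big(\Pi^R_t(Y),\Pi^R_t(Y')\big)^2.
\]
Then there are constants $C_N$ and $\hG$-stopping times $\kappa_N$, with $\hQ^0\{\kappa_N<T\}\to0$, such that for all $\hG$-stopping times $\tau\le\kappa_N$,
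\[
\hE^{\hQ^0}Z_\tau\le C_N\,\hE^{\hQ^0}\int_0^\tau(|u_s|^2+Z^*_s)ds.
\]
\end{prop}

\begin{proof}
Let $\Lambda=\cE(-u\cdot Y)$. The measure $\Lambda_T\hQ^0$ and the process $Y'$ form a second observation space. On it, $\Pi^R(Y')$ is the filter of $(b',\si',h')=\f^R(\cdot,\cdot,Y',\Phi^R(Y'))$. Let $(X',\theta')$ be the standard realization of this model there. It is driven by $\beta'=(\beta^1,Y')$ and has likelihood $L'=\cE(\theta'\cdot\beta')$. With $\theta''=\theta'-(0,u)$,
\[
d\beta'-\theta'dt=d\beta-\theta''dt,\qquad\cE(\theta''\cdot\beta)=\Lambda L',
\]
and $\Lambda L'$ is a $\hQ$-martingale. Thus $(X',\theta'')$ is a realization of the model $c''=(b',\si',h'-u)$ on the original observation space. The factor $\Lambda$ depends only on $\omega^0$ and cancels on normalization, so $\pi^{c''}=\Pi^R(Y')$ by Lemma \ref{filter}. Apply Proposition \ref{main} to $c=c_R(\Phi^R(Y))$ and $c''$, with
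\[
\delta_t=|u_t|+K\int_0^t|u_s|ds+2K\big(R\wedge\sqrt{Z^*_t}\big),\qquad\kappa_N=\tau^c_N\wedge\tau^{c''}_N.\qedhere
\]
\end{proof}

We shall use the Yamada--Watanabe construction \cite[Section 5.3.D]{KS} in the following form. Let $V$ be a continuous process adapted to a filtration for which $B$ is a Brownian motion. Take two copies of $V$ that are conditionally independent given $(V_0,B)$. Then $B$ is a Brownian motion for the filtration generated by $B$ and both copies. If the copies coincide a.s., then $V$ is adapted to the completed filtration of $(V_0,B)$.

\begin{thm}\label{strong}
Under Assumptions \ref{A1} and \ref{A2}, two solutions of (\ref{SDE}) on the same filtered space with the same $(X_0,B)$ coincide. Every weak solution is strong, and a solution exists for every prescribed $(X_0,B)$ with $X_0\sim\nu$ independent of $B$.
\end{thm}

\begin{proof}
Let $(X,Y,\mu)$ and $(X',Y',\mu')$ be two such solutions. Let $\rho$ be the first time that $|X|+|X'|+|Y|+|Y'|+|\mu|+|\mu'|\ge R$, or $T$ if there is none. The processes
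\[
H_t=h(t,X,Y,\mu)\one_{\{t<\rho\}},\qquad H'_t=h(t,X',Y',\mu')\one_{\{t<\rho\}}
\]
are bounded. Put $\bar Y=B^2+\int_0^\cdot H_tdt$, $\bar Y'=B^2+\int_0^\cdot H'_tdt$ and $\hQ^0=\cE(-H\cdot B^2)_T\hP$. Then $(\Omega,\cF,\hF,\hQ^0)$ with the Brownian motion $\bar Y$ is an observation space. Let $Z$ and $\kappa_N$ be given by Proposition \ref{shift} on this space, with $u=H'-H$.

By Remark \ref{local}, $W_1(\mu_t,\mu'_t)^2\le Z_t$ for $t\le\rho$. Set $\hat Z=Z+|X-X'|^2+|Y-Y'|^2$. For $t<\rho$,
\[
|u_t|^2\le|\f(t,X,Y,\mu)-\f(t,X',Y',\mu')|^2\le C\hat Z^*_t.
\]
Under $\hQ^0$, the pair $(B^1,\bar Y)$ is a Brownian motion, and $dB^2=d\bar Y-Hdt$ with $H$ bounded. So It\^o's isometry and Proposition \ref{shift} give
\[
\hE^{\hQ^0}\hat Z_\tau\le C'_N\,\hE^{\hQ^0}\int_0^\tau\hat Z^*_sds,\qquad\tau\le\rho\wedge\kappa_N.
\]
By Lemma \ref{gronwall} with $a=0$, $\hat Z$ vanishes on $[0,\rho\wedge\kappa_N]$. Letting $N\to\infty$ and then $R\to\infty$ proves pathwise uniqueness.

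Now apply the Yamada--Watanabe construction to $V=(X,Y)$ for a weak solution. The conditional law $\mu$, as a function of $Y$, is determined by the law of $(X,Y)$. So both copies solve (\ref{SDE}), and they coincide. Thus $(X,Y)$ is an adapted function of $(X_0,B)$, and this function gives a solution for any prescribed $(X_0,B)$.
\end{proof}

The same argument settles the innovations problem for (\ref{SDE}). For the classical filtering problem, without feedback through $\mu$, see Allinger and Mitter \cite{AM}, Krylov \cite{Kry}, and Heunis and Lucic \cite{HL}. The reduction to pathwise uniqueness is the one used in \cite{AM,HL}.

\begin{cor}\label{innov}
Under Assumptions \ref{A1} and \ref{A2}, let $\pi$ be as in Remark \ref{local}, and put
\[
\hat h_t=\int_{\hC^d}h(t,x,Y,\mu)\,\pi_t(dx),\qquad I_t=Y_t-\int_0^t\hat h_sds.
\]
Then $\cF^I_t=\cF^Y_t$ for all $t\in[0,T]$.
\end{cor}

\begin{proof}
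The drift $h$ is $dt\otimes d\hP$-integrable up to the time when $|Y|+|\mu|$ reaches $R$. So $I$ is a continuous $\hF^Y$-local martingale, and by L\'evy's theorem an $\hF^Y$-Brownian motion. Let $Y,Y'$ be conditionally independent copies given $I$, with their functionals $\pi,\hat h$ and $\pi',\hat h'$. It suffices to show that $Y=Y'$.

Let $\rho$ be the first time that $|Y|+|Y'|+|\pi|+|\pi'|\ge R$, or $T$ if there is none. Then $H=\hat h\one_{[0,\rho)}$ and $H'=\hat h'\one_{[0,\rho)}$ are bounded. As $h$ is Lipschitz in all three paths,
\[
|H_t-H'_t|\le K(Y-Y')^*_t+2K\sup_{s\le t}W_1(\pi_s,\pi'_s).
\]
Repeat the proof of pathwise uniqueness, with $I$ in place of $B^2$ and $\hat Z=Z+|Y-Y'|^2$. Here $Z_t=W_1(\pi_t,\pi'_t)^2$ for $t\le\rho$, so again $|u_t|^2\le C\hat Z^*_t$, and $\hat Z$ vanishes on $[0,\rho]$.
\end{proof}

\section{Counterexamples}

We first show that Assumption \ref{A1}(iii) cannot be omitted. In the example, rare large values of the state amplify a small perturbation of the conditional law, at a sequence of times accumulating from the right. Nonuniqueness for ordinary McKean--Vlasov equations with only locally Lipschitz coefficients is due to Scheutzow \cite{Sch87}. Here the coefficients are globally Lipschitz, and the instability comes from the conditioning. The last step of the proof is Tsirelson's argument \cite{Tsi}. Auxiliary notation in this section is independent of the previous ones.

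\begin{thm}\label{counter}
Let $d=3$, $d_1=d_2=1$, $T=2$ and $X_0=(1,0,0)$. There are coefficients depending only on $(t,X_t,\mu_t)$, satisfying Assumption \ref{A1}(i) and (ii), and with $b$ and $h$ bounded, for which
\begin{itemize}
\item[\rm(a)] equation (\ref{SDE}) has two weak solutions with different laws.
\end{itemize}
There are other such coefficients for which
\begin{itemize}
\item[\rm(b)] equation (\ref{SDE}) has no weak solution.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: the coefficients.} Write $x=(z,v)$ with $v=(v^0,v^1)$, and $X=(Z,V^0,V^1)$. Let $t_n=1+2^{-n}$. For $n\ge1$ put
\[
k_n=n^3,\qquad\e_n=\frac{2^{-n}}{k_n+2},\qquad J_{n,j}=t_n+[j\e_n,(j+1)\e_n),\quad0\le j\le k_n+1.
\]
These intervals partition the \emph{block} $[t_n,t_{n-1})$.

Choose 1-Lipschitz functions $\chi,\psi:\hR\to[0,1]$ that vanish outside $(1,6)$, with $\chi=1$ on $[2,5]$, $\psi=0$ on $[2,3]$ and $\psi=1$ on $[4,5]$. Let $\alpha^-$ and $\alpha^+$ be the distances to the complements of $[2,3]$ and $[4,5]$, respectively. A subscript $n$ denotes composition with $z\mapsto8^{-n}z$. Let $\mathsf s(v)=\mathrm{dist}(v,2\mathbb Z)$ for $v\in\hR$, and define
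\[
F_n(\mu)=\iint\alpha^+_n(z)\alpha^-_n(z')\,(|v-v'|\wedge1)\,\mu(dx)\mu(dx'),\qquad D_n(\mu)=1\wedge4^{k_n}F_{n+1}(\mu).
\]
Each $F_n$ is 4-Lipschitz for $W_1$. For $v\in\hR$ and $a\in[0,1]$, let
\[
g_n(v,a)=a\quad\hbox{in case (a)},\qquad g_n(v,a)=1\wedge\big(2^n\sin\pi(v+a)\big)^+\quad\hbox{in case (b)}.
\]
The equation is the following, and all coefficients not shown are zero:
\[
\begin{array}{ll}
\hbox{on }[0,1]: & dZ_t=Z_tdB^1_t;\\[1mm]
\hbox{on }J_{n,0}: & dV^0_t=\e_n^{-1/2}\chi_n(Z_t)dB^2_t;\\[1mm]
\hbox{on }J_{n,1}: & dV^1_t=2^{-n}4^{-k_n}\psi_n(Z_t)\,g_n\big(V^0_t,D_n(\mu_t)\big)dt;\\[1mm]
\hbox{on }J_{n,j},\ j\ge2: & dV^i_t=3\e_n^{-1}\chi_n(Z_t)dB^2_t,\quad h=\chi_n(Z_t)\,\mathsf s(V^{1-i}_t),\quad i=j\bmod2.
\end{array}
\]
The sequence $8^{-n}\e_n^{-1}$ is bounded, $g_n$ has Lipschitz constant $O(2^n)$, and $D_n$ has Lipschitz constant $O(4^{k_n})$. So the coefficients are Lipschitz uniformly in time. They vanish at $x=0$, and $|b|,|h|\le1$.

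\emph{Step 2: reduction to a recursion.} As $h$ is bounded, Girsanov's theorem lets us pass, in both directions, to an equivalent measure $\hQ$ under which $(B^1,Y)$ is a Brownian motion. Under $\hQ$, the variable $Z_1$ is lognormal and independent of $Y$. After time $1$, $Z$ is constant.

Fix a sequence $a=(a_n)$ in $[0,1]$ and a value $z$ of $Z_1$. Replace $D_n(\mu_t)$ by $a_n$, and $dB^2$ by $dY-h\,dt$. Then $V$ moves in at most one block, and along the solution the coefficients are constant on each $J_{n,j}$. So the solution $V^a_t(z)$ and the likelihood $L^a_t(z)=\cE(h\cdot Y)_t$ are defined pathwise by finite sums. Put
\[
\Lambda=1+\sum_{n,j}\ \sup_{s,t\in J_{n,j}}|Y_t-Y_s|.
\]
This is a.s.\ finite, since $\sum_n(k_n+2)\sqrt{\e_n}<\infty$. For all $a,z,t$ we have $|\log L^a_t(z)|\le\Lambda$ and $|V^a_t(z)|\le C|z|\Lambda$. With $m$ the law of $Z_1$, the formula
\[
\mu^a_t(f)=\frac{\int L^a_t(z)f(z,V^a_t(z))\,m(dz)}{\int L^a_t(z)\,m(dz)},\qquad1\le t\le2,
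\]
therefore defines a continuous path in $\sP_1$.

The quantity $G_n(a)=D_n(\mu^a_{t_n})$ depends only on $Y_{\cdot\wedge t_n}$ and $(a_l)_{l>n}$. On $J_{n,0}\cup J_{n,1}$ we have $h=0$, and the states seen by $F_{n+1}$ do not move. So $D_n(\mu^a_t)=G_n(a)$ there. For the same reason, Bayes' formula gives $D_n(\mu_t)=D_n(\mu_{t_n})$ there for any weak solution. Consequently, a weak solution yields, through $a_n=D_n(\mu_{t_n})$, a random sequence such that
\begin{equation}\label{rec}
a_n\hbox{ is }\cF^Y_{t_n}\hbox{-measurable}\quad\hbox{and}\quad a_n=G_n(a)\ \ \hQ\hbox{-a.s.},\qquad n\ge1.
\end{equation}
Conversely, every such sequence yields a weak solution under $\hP=L^a_2(Z_1)\hQ$.

\emph{Step 3: amplification.} Let $\Delta_{n,j}$ be the increment of $Y$ over $J_{n,j}$. Put $\zeta_n=\e_n^{-1/2}\Delta_{n,0}$ and $\vartheta_n=g_n(\zeta_n,a_n)$. We claim that there is an a.s.\ finite $n_0=n_0(Y)$ such that, for every sequence $a$,
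\begin{equation}\label{amp}
\vartheta_{n+1}=0\ \Rightarrow\ G_n(a)=0\quad(n\ge1),\qquad\vartheta_{n+1}=1\ \Rightarrow\ G_n(a)=1\quad(n\ge n_0).
\end{equation}

Fix $n$ and put $\delta_n=2^{-n}4^{-k_n}\e_n$. The path $V^a(z)$ is the same for all $z$ in the support of $\alpha^+_n$, and likewise for $\alpha^-_n$. For these two paths, let $v^\pm_j$ be the value, at the end of $J_{n,j}$, of the coordinate with index $j\bmod2$. Then $v^\pm_0=\zeta_n$, $v^-_1=0$, $v^+_1=\delta_n\vartheta_n$, and
\[
v^\pm_j=v^\pm_{j-2}-3\,\mathsf s(v^\pm_{j-1})+3\e_n^{-1}\Delta_{n,j},\qquad2\le j\le k_n+1.
\]
Let $\ell_j=|v^+_j-v^-_j|$. If $\vartheta_n=0$, all $\ell_j$ vanish, which gives the first implication. In general $\ell_j\le\ell_{j-2}+3\ell_{j-1}$, so $\ell_j\le4^{j-1}\delta_n\le2^{-n}\e_n$.

The variables $v^-_j$ do not depend on $a$. For $j\ge2$, given the past of $Y$ before $J_{n,j}$, $v^-_j$ is Gaussian with variance $9/\e_n\ge1$. So the event that one of $v^-_2,\dots,v^-_{k_n}$ lies within $2^{-n}\e_n$ of an integer has probability at most $Ck_n2^{-n}\e_n\le C4^{-n}$. By the Borel--Cantelli lemma, it occurs for only finitely many $n$. For all other $n$, the function $\mathsf s$ is affine with slope $\pm1$ between $v^-_j$ and $v^+_j$, for $1\le j\le k_n$. Then, by induction, $\ell_{j+1}\ge3\ell_j-\ell_{j-1}\ge2\ell_j$. Hence $\ell_{k_n+1}\ge2^{k_n}\delta_n$ if $\vartheta_n=1$.

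Since $m$ is lognormal, $m(\alpha^\pm_n)\ge e^{-Cn^2}$. Thus, for large $n$ with $\vartheta_n=1$,
\[
4^{k_{n-1}}F_n(\mu^a_{t_{n-1}})\ge4^{k_{n-1}}e^{-4\Lambda}e^{-2Cn^2}2^{k_n}\delta_n=e^{-4\Lambda}\,2^{\,n^3-O(n^2)}.
\]
The right side tends to infinity, which proves (\ref{amp}).

\emph{Step 4: proof of (a).} Here $\vartheta_n=a_n$. By (\ref{amp}), $a\equiv0$ solves (\ref{rec}). For a second solution, set $a^{(N)}_n=1$ for $n\ge N$, and define $a^{(N)}_n=G_n(a^{(N)})$ successively for $n=N-1,\dots,1$. Each $a^{(N)}_n$ is $\cF^Y_{t_n}$-measurable. By (\ref{amp}), for $N\ge n_0$ the sequence $a^{(N)}$ does not depend on $N$ and satisfies the recursion for all $n$. So its limit solves (\ref{rec}) and equals $1$ for $n\ge n_0$. In the first solution, $V^1$ is a.s.\ constant on every $J_{n,1}$. In the second, this fails with positive probability.

\emph{Step 5: proof of (b).} Suppose that $a$ solves (\ref{rec}). Under $\hQ$, $\zeta_n$ is standard normal and independent of $a_n$, so $\hQ\{\vartheta_n\notin\{0,1\}\}\le C2^{-n}$. By the Borel--Cantelli lemma and (\ref{amp}), almost surely, for all large $n$,
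\[
\vartheta_n=\one_{\{\sin\pi(\zeta_n+a_n)>0\}}\qquad\hbox{and}\qquad a_n=\vartheta_{n+1}.
\]
Put $e_n=1-2\vartheta_n$ and $r_n=-\mathrm{sgn}\sin\pi\zeta_n$. Then $e_n=r_ne_{n+1}\in\{-1,1\}$ for all large $n$. So the limits
\[
e^*_n=\lim_{N\to\infty}r_n\cdots r_Ne_{N+1}\in\{-1,1\}
\]
exist, $e^*_{n+1}$ is $\cF^Y_{t_n}$-measurable, and $e^*_1=r_1\cdots r_ne^*_{n+1}$ for all $n$.

Let $\mathcal K_n=\cF^Y_1\vee\sigma\{Y_t-Y_{t_{n-1}}:t\ge t_{n-1}\}$. The signs $r_1,\dots,r_{n-1}$ are $\mathcal K_n$-measurable, whereas $r_n$ is centered and independent of $\mathcal K_n\vee\cF^Y_{t_n}$. Hence $\hE^\hQ[e^*_1|\mathcal K_n]=0$. But $\mathcal K_n$ increases to $\cF^Y_2$, by continuity of $Y$. So $e^*_1=0$ a.s., a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{counter} concerns the whole class of Lipschitz equations. It does not say that the parabolicity condition is necessary for each individual equation, and we do not know whether the condition can be omitted when $d=1$.
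\end{rem}

For equations with common noise it is customary to assume the Lipschitz condition for $W_2$; see \cite{CD}. This is not enough here. An observation changes the weights of a law, and $W_p$ is only H\"older continuous under such changes.

\begin{prop}\label{Wp}
Let $p>1$, $d=d_2=1$, $b=0$ and $\si=0$, and let $\nu$ be uniform on $\{-1,0,1\}$. There is a bounded function $h(t,X_t,\mu_t)$, Lipschitz in $x$ and $W_p$-Lipschitz in $\mu$ uniformly in $t$, for which (\ref{SDE}) has two weak solutions with different laws.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the simplex of laws $q=(q^{-1},q^0,q^1)$ on $\{-1,0,1\}$, the superscripts being indices. Let $\chi:\mathcal S\to[0,1]$ be smooth, supported in the interior, and equal to $1$ on a neighborhood $\mathcal U$ of $\nu$. Put
\[
\Gamma(t,q)=2\log q^0-\log q^1-\log q^{-1}-t,\qquad\kappa(t,q)=\big(1+\chi(q)|\Gamma(t,q)|^{1/p}\big)^{1/2},
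\]
with $\kappa=1$ off the support of $\chi$. The function $\kappa$ is bounded and $1/p$-H\"older in $q$, uniformly in $t$. On $\mathcal S$, $W_p^p$ dominates the total variation distance, so $\kappa$ is $W_p$-Lipschitz with some constant $C$. Extend it to all laws by
\[
\kappa(t,\mu)=\inf_{q\in\mathcal S}\{\kappa(t,q)+CW_p(\mu,q)\}\wedge\sup\kappa,
\]
and let $h(t,x,\mu)=\kappa(t,\mu)\,((x\wedge1)\vee(-1))$.

Let $Y$ be a Brownian motion independent of $X_0$. Suppose that $(M,G)$ is an $\hF^Y$-adapted solution of
\[
dM_t=\big(1+\chi(q_t)|G_t|^{1/p}\big)^{1/2}dY_t,\qquad dG_t=\chi(q_t)|G_t|^{1/p}dt,\qquad M_0=G_0=0,
\]
where $q^i_t$ is proportional to $\exp\{iM_t-i^2(t+G_t)/2\}$. Then $\Gamma(t,q_t)=G_t$, $dM_t=\kappa(t,q_t)dY_t$, and $\int_0^t\kappa(s,q_s)^2ds=t+G_t$. By Girsanov's theorem and Bayes' formula, we obtain a weak solution with $\mu=q$.

One such pair is $(M,G)=(Y,0)$. For another, take $G_t=((p-1)t/p)^{p/(p-1)}$ and $M=\int_0^\cdot(1+G_t^{1/p})^{1/2}dY_t$, until the positive stopping time at which $q$ leaves $\mathcal U$. From then on $G$ is nondecreasing and positive, so the coefficients are locally Lipschitz and of linear growth, and the pair extends to $[0,T]$. Finally, $\hE^\hP[X_0Y_T]=\hE^\hP[X_0^2\int_0^T\kappa(t,\mu_t)dt]$ equals $2T/3$ for the first solution and is strictly larger for the second.
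\end{proof}

\end{document}
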